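\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{The higher twisted Chern character\\ via the homotopy fibre of the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

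\begin{abstract}
We give a short proof of the theorem of Macdonald, Mathai and Saratchandran that, for a
cohomotopy twist, there is a Chern character from higher twisted K-theory to higher twisted
cohomology which is an isomorphism over the reals and identifies the two skeletal spectral
sequences. Both theories become untwisted on the homotopy fibre of the twist, and we show that
over the reals they map isomorphically onto the same subspace of its ordinary cohomology.
We also prove that the character is unique.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to construct the Chern character in higher twisted K-theory, and to
prove that it is a real isomorphism, using the ordinary Chern character and elementary algebraic
topology. We first recall where the problem comes from.

Charges of D-branes in a flux $H$ of degree three lie in twisted K-theory, and are compared with
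differential forms by a Chern character with values in the cohomology of $d-H$. Constructions of
this character were given in \cite{BCMMS,MS} and \cite{AS}. Fluxes of higher odd degree appear in
spherical T-duality \cite{BEM}, and the corresponding twists of K-theory were realised by bundles
of stabilised Cuntz algebras in \cite{DP,Pennig}.

Macdonald, Mathai and Saratchandran \cite[Theorems 4.18 and 4.19]{MMS} treat the twists that come
from a map $\lambda:X\to S^{2k+1}$. Their theorem gives a natural Chern character on finite CW
pairs, compatible with connecting maps, which induces a real isomorphism of groups and of skeletal
spectral sequences. Following \cite{AS}, they compute a differential in the Serre spectral
sequence of a bundle of Fredholm operators, build a universal form on this Banach manifold by
induction on the degree, transgress it to obtain the odd case, and transfer it to CW complexes by
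diffeological methods. There are also general homotopy theoretic constructions of twisted
characters. That of Bunke and Nikolaus \cite{BN} uses sheaves of modules over ring spectra, and
that of Fiorenza, Sati and Schreiber \cite[\S5.1]{FSS} uses the rational homotopy theory of
fibrations.

Here we pull everything back to the homotopy fibre $\pi:P\to X$ of $\lambda$. On $P$ the twist is
trivial and the flux has a primitive $\beta$. So a twisted K-class $x$ and a twisted cocycle
$\omega$ give ordinary cohomology classes $\ch(\pi^*x)$ and $[e^{-\beta}\pi^*\omega]$ on $P$. Both
are invariant under the operator $t$ on $H_*(P;\RR)$ given by the generator of the Pontryagin ring
$H_*(\Omega S^{2k+1};\RR)=\RR[t]$. Since $t$ raises degrees, $t-1$ is injective, and this makes
the invariant classes a cohomology theory. A check on a point then shows that both twisted
theories are isomorphic to it over the reals. The Chern character is defined by the equation
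\[
e^{-\beta}\,\pi^*\Ch_H(x)=\ch(\pi^*x).
\]
The even, odd and relative cases are handled together, and additivity and compatibility with
connecting maps are inherited from $\ch$. We need no representing space for K-theory, no
universal form and no spectra, and we compute no spectral sequence. No result of \cite{MMS} is
used.

Passing to the space on which a twist dies is an old idea. For twists of degree three, the
character of \cite{BCMMS} descends from a principal $PU$-bundle after multiplication by the
exponential of a primitive of $H$. The closest antecedents of our argument, also in degree three,
are Khorami's theorem \cite{Kh} that twisted K-homology is a quotient of the K-homology of that
bundle, and the description by Bunke, Schick and Spitzweck \cite{BSS} of periodic twisted
cohomology as a homotopy limit under a periodicity operator. The use of the clutching class in
Lemma \ref{clutch} goes back to \cite{AS} and \cite{MMS}. Our contribution is to use one space of
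invariants as a common target for both theories, so that the construction of the character and
the proof that it is an isomorphism become a single step.

\section{Preliminaries}

This section fixes notation and records the standard facts that we use. Throughout, $k\geq1$,
$Z=S^{2k}$, and $S=\Sigma Z=S^{2k+1}$ has base point $s_0$. Coefficients are real unless shown,
and, as in \cite{MMS}, degrees in $\ZZ_2$ are printed in bold. For any pair of spaces we put
\[
H_*(P,Q)=\bigoplus_n H_n(P,Q),\qquad H^*(P,Q)=\prod_n H^n(P,Q)=\Hom(H_*(P,Q),\RR),
\]
graded by parity. A \emph{pair over $S$} is a finite CW pair $(X,A)$ with a map $\lambda:X\to S$.
Morphisms are continuous maps of pairs commuting with the maps to $S$.

\begin{definition}
A \textbf{theory over $S$} is a contravariant functor $h^*$ from pairs over $S$ to
$\ZZ_2$-graded real vector spaces, with natural six-term exact sequences of pairs, such that:
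\begin{enumerate}
\item[(D)] restriction from a disc over $S$ to any one of its points is an isomorphism;
\item[(E)] if $X$ is obtained from $A$ by attaching one $n$-cell, then the characteristic map
induces an isomorphism $h^*(X,A)\cong h^*(D^n,\partial D^n)$.
\end{enumerate}
A \textbf{map of theories} is a natural linear map of degree $\mathbf0$ which commutes with the
connecting maps.
\end{definition}

\begin{lemma}\label{compare}
A map of theories which is an isomorphism on the point $s_0$ is an isomorphism on every pair
over $S$.
\end{lemma}

\begin{proof}
Applying (D) to paths in $S$, we see that it is an isomorphism on every point over $S$, and hence
on every disc. For a complex $X$, use induction on the dimension and then on the number of cells.
Let $A$ be the complement of an open cell of top dimension $n$. The map is an isomorphism on
$D^n$, $\partial D^n$ and $A$. By the five lemma and (E), it is an isomorphism on
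$(D^n,\partial D^n)$, on $(X,A)$, and so on $X$. The five lemma then gives all pairs.
\end{proof}

We turn to K-theory. Let $\cO=\cO_\infty\otimes\cK$ be the stabilised infinite Cuntz algebra, and
let $q=1\otimes e_{11}\in\cO$. We use the following facts, in which $(T,T')$ is a finite CW pair.
\begin{enumerate}
\item[(K1)] The map $\CC\to\cO$, $1\mapsto q$, is an isomorphism on K-theory \cite{Cuntz}. It
therefore identifies $K^*(T,T')$ with $K_*(C_0(T\setminus T',\cO))$.
\item[(K2)] A map $g:T\to\Aut(\cO)$ acts on this group as multiplication by $[g(q)]\in K^0(T)$.
Indeed, the composite of $\varphi\mapsto\varphi\,q$ with $g$ is $\varphi\mapsto\varphi\,g(q)$, for
$\varphi\in C_0(T\setminus T')$, and this homomorphism induces the product with $[g(q)]$.
\item[(K3)] The map $g\mapsto[g(q)]-1$ is an isomorphism
$\pi_{2k}\Aut(\cO)\to\widetilde K^0(Z)\cong\ZZ$ \cite[\S\S2.3--2.4]{DP}.
\item[(K4)] The ordinary Chern character $\ch:K^*(T,T')\to H^*(T,T')$ is natural and
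multiplicative, commutes with connecting maps, and sends a generator of $\widetilde K^0(Z)$ to a
generator of $H^{2k}(Z;\ZZ)$ \cite{AH}.
\end{enumerate}
Let $\cA\to S$ be the $\cO$-bundle classified by a generator of
$\pi_{2k+1}B\Aut(\cO)=\pi_{2k}\Aut(\cO)$, and identify its fibre at $s_0$ with $\cO$. The
\emph{higher twisted K-theory} of a pair over $S$ is
\[
K^*_\lambda(X,A)=K_*\big(C_0(X\setminus A,\lambda^*\cA)\big),
\]
as in \cite{Pennig,MMS}. The functor $K^*_\lambda\otimes\RR$ is a theory over $S$. Its exact
sequences are those of operator K-theory, (D) holds because bundles over discs are trivial, and in
(E) the two algebras of sections are isomorphic.

Next we recall singular forms. For any space $P$, an element of $\Omega^n(P)$ assigns a smooth
$n$-form on $\Delta^l$ to each singular simplex $\Delta^l\to P$, compatibly with faces and
degeneracies. These forms make up a commutative differential graded algebra, natural in $P$.
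Restriction to a subspace $Q$ is surjective, with kernel denoted $\Omega^*(P,Q)$. Integration
identifies the cohomology of $\Omega^*(P,Q)$ with singular cohomology, compatibly with products
and connecting maps. See \cite[\S7]{Sullivan} or \cite[\S\S10--11]{FHT}.

Let $\eta\in\Omega^{2k+1}(S)$ be a closed form representing a generator of $H^{2k+1}(S;\ZZ)$. Its
sign will be fixed in Section \ref{path}. For a pair over $S$ put $H=\lambda^*\eta$. The
\emph{higher twisted cohomology} $H^*_H(X,A)$ is the cohomology of the $\ZZ_2$-graded complex
\[
\Big(\prod_n\Omega^n(X,A),\ d-H\wedge\Big).
\]
We take the product because Chern character forms, here as in \cite{MMS}, are infinite series.

\begin{lemma}\label{quasi}
A quasi-isomorphism of non-negatively graded differential $\Omega^*(S)$-modules induces an
isomorphism on the cohomology of the complexes $(\prod_n C^n,d-\eta)$.
\end{lemma}

\begin{proof}
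The mapping cone is bounded below and is acyclic for $d$. Let $c$ be a twisted cocycle in it, with
lowest component $c_n$. Since $\eta$ has degree greater than one, $dc_n=0$, so $c_n=db_{n-1}$.
Then $c-(d-\eta)b_{n-1}$ is a twisted cocycle starting in degree greater than $n$. Repeating this
gives a series $b=\sum b_j$ with $c=(d-\eta)b$.
\end{proof}

Thus (D) and (E) for $H^*_H$ follow from the same properties of ordinary cohomology. Surjectivity
of restriction gives the exact sequences, so $H^*_H$ is a theory over $S$.

\begin{remark}\label{smooth}
Lemma \ref{quasi} also shows that the model of forms does not matter. For a manifold $M$, both
$\Omega^*(M)$ and the algebra of ordinary smooth forms map quasi-isomorphically to the algebra of
forms on smooth singular simplices \cite[\S11]{FHT}. The first map is onto, so we may choose $\eta$
to agree on smooth simplices with a smooth form on $S$. For smooth $\lambda$, the group $H^*_H(M)$
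is then the usual twisted de Rham cohomology. Likewise, the groups do not change if compatibility
with degeneracies is dropped, as it is in \cite{MMS}.
\end{remark}

Finally, the following lemma lets us work with K-theory on compact spaces only.

\begin{lemma}\label{test}
Let $(P,Q)$ be any pair of spaces. Suppose that a class $y_f\in H^*(T,T')$ is given for each map
$f:(T,T')\to(P,Q)$ from a finite CW pair, and that $y_{f\circ h}=h^*y_f$ for all maps $h$ of finite
CW pairs. Then there is a unique $y\in H^*(P,Q)$ with $f^*y=y_f$ for all $f$.
\end{lemma}

\begin{proof}
The hypothesis, applied to cylinders, shows that $y_f$ depends only on the homotopy class of $f$.
By CW approximation we may therefore assume that $(P,Q)$ is a CW pair. Then every $f$ factors
through a pair $(T,T\cap Q)$ with $T$ a finite subcomplex, and
$H_*(P,Q)=\varinjlim H_*(T,T\cap Q)$. Taking duals gives $H^*(P,Q)=\varprojlim H^*(T,T\cap Q)$.
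\end{proof}

\section{Twisted classes on the homotopy fibre}

In this section we define a third theory $N^*$ over $S$, using only the ordinary cohomology of the
homotopy fibre. We then map both twisted theories into it.

\subsection{The path fibration over $S^{2k+1}$}\label{path}

Let $E$ be the space of paths $\gamma:[0,1]\to S$ with $\gamma(0)=s_0$, and let $\gamma_0$ be the
constant path. The fibration $p:E\to S$, $p(\gamma)=\gamma(1)$, has fibre the loop space $L$. Let
$j:Z\to L$ be adjoint to the identity of $\Sigma Z$, and define
\[
\mu:E\times Z\to E,\qquad \mu(\gamma,z)=\text{the loop $j(z)$ followed by $\gamma$}.
\]
Since $E$ is contractible and metrisable, we can choose a trivialisation of $p^*\cA$ and a
primitive of $p^*\eta$:
\[
\theta_\gamma:\cA_{\gamma(1)}\xrightarrow{\ \cong\ }\cO,\quad\theta_{\gamma_0}=\id,
\qquad\qquad \beta\in\Omega^{2k}(E),\quad d\beta=p^*\eta.
\]
As $p\circ\mu=p\circ\pr_1$, we obtain a map $g:E\times Z\to\Aut(\cO)$ and a closed form $w$ on
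$E\times Z$:
\[
g(\gamma,z)=\theta_{\mu(\gamma,z)}\circ\theta_\gamma^{-1},\qquad w=\pr_1^*\beta-\mu^*\beta.
\]
Let $g_0=g(\gamma_0,\cdot)$ and $V=[g_0(q)]\in K^0(Z)$. Contracting $E$ gives a homotopy
$g\simeq g_0\circ\pr_2$.

\begin{lemma}\label{clutch}
There is a generator $u$ of $H^{2k}(Z;\ZZ)$ with $\ch V=1+u$ and $[w]=\pm\pr_2^*u$.
\end{lemma}

\begin{proof}
The map $j'=\mu(\gamma_0,\cdot):Z\to L$ is homotopic to $j$. So it represents the image of a
generator of $\pi_{2k+1}(S)$ under the connecting map of $p$. Now $\gamma\mapsto\theta_\gamma^{-1}$
is a map over $S$ from $E$ to the principal bundle of $\cA$, and its composite with $j'$ is
$g_0^{-1}$. By naturality of connecting maps, $g_0^{-1}$ is the class of $\cA$ in
$\pi_{2k}\Aut(\cO)$, up to sign. Hence $g_0$ is a generator, and (K3) and (K4) give $u$.

The class $[w]$ is determined by its restriction to $\{\gamma_0\}\times Z$, which is
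$-[j'^*\beta]$. Extend $j'$ to $J:D^{2k+1}\to E$. Then $pJ:(D^{2k+1},Z)\to(S,s_0)$ has degree
$\pm1$, so by Stokes' theorem $\int_Zj'^*\beta=\int_{D^{2k+1}}(pJ)^*\eta=\pm1$.
\end{proof}

Matching the generator $\cA$ with a generator of $H^{2k+1}(S;\ZZ)$ involves a choice of sign. We
make it by choosing the sign of $\eta$, and so of $\beta$, such that $[w]=\pr_2^*u$. We orient $Z$
by $\langle u,[Z]\rangle=1$. Since $u^2=0$, we have
\begin{equation}\label{key}
\ch V=1+u,\qquad [e^{w}]=\pr_2^*(1+u).
\end{equation}

\subsection{Invariant classes}

For a pair $(X,A)$ over $S$, let
\[
P_X=\{(x,\gamma)\in X\times E:\lambda(x)=\gamma(1)\}
\]
be the homotopy fibre of $\lambda$. The projection $\pi:P_X\to X$ is a fibration, and
$P_A=\pi^{-1}(A)$. We write $\beta$ and $w$ also for the pullbacks of these forms to $P_X$ and
$P_X\times Z$. Acting on the path gives a map $\mu:(P_X,P_A)\times Z\to(P_X,P_A)$ over $X$, and
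hence an operator
\[
t:H_n(P_X,P_A)\to H_{n+2k}(P_X,P_A),\qquad tc=\mu_*(c\times[Z]).
\]
It is natural and commutes with boundary maps. Let $t^*$ be its transpose.

\begin{definition}
The space of \textbf{invariant classes} is $N^*(X,A)=\{y\in H^*(P_X,P_A):t^*y=y\}$.
\end{definition}

Evaluating on $c\times[Z]$ shows that $y$ is invariant whenever
\begin{equation}\label{inv}
\mu^*y=y\times(1+u).
\end{equation}

\begin{proposition}\label{N}
$N^*$ is a theory over $S$. Moreover $N^{\mathbf1}(s_0)=0$, and evaluation on
$[\gamma_0]\in H_0(L)$ is an isomorphism $N^{\mathbf0}(s_0)\cong\RR$.
\end{proposition}

\begin{proof}
If $c\in H_*(P_X,P_A)$ is non-zero with lowest component $c_n$, then $(t-1)c$ has lowest component
$-c_n$. So $t-1$ is injective, its transpose is surjective, and
\[
0\longrightarrow N^*(X,A)\longrightarrow H^*(P_X,P_A)\xrightarrow{\ t^*-1\ }H^*(P_X,P_A)
\longrightarrow0
\]
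is exact. The same holds for $X$ and for $A$. We thus have a short exact sequence of periodic
complexes, in which the second and third are the exact cohomology sequence of $(P_X,P_A)$. So the
first, which is the six-term sequence for $N^*$, is exact as well.

It is enough to check (D) and (E) for $H_*(P_X,P_A)$. The inclusion of a deformation retract in the
base of a fibration induces a homotopy equivalence of total spaces, and this gives (D). In (E), it
allows us to enlarge $A$ and $\partial D^n$ to the complements of the centre $m$ of the open cell
$U$. Ordinary excision then identifies both groups with $H_*(P_U,P_{U\setminus m})$.

For $X=s_0$ we have $P_X=L$, and $t$ is the Pontryagin product with $j_*[Z]$. By the Bott--Samelson
theorem \cite{BS}, $H_*(L)$ is the polynomial ring on $j_*[Z]$. So it has basis $t^n[\gamma_0]$,
$n\geq0$, and the invariant classes are the functionals which are constant on this basis.
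\end{proof}

\subsection{The map from twisted cohomology}

On $P_X$ we have $d\beta=\pi^*H$, and therefore
\[
d(e^{-\beta}\pi^*\omega)=e^{-\beta}\pi^*(d\omega-H\wedge\omega).
\]
So we can define $\Psi:H^*_H(X,A)\to H^*(P_X,P_A)$ by $\Psi[\omega]=[e^{-\beta}\pi^*\omega]$.

\begin{proposition}\label{Psi}
$\Psi$ is a map of theories $H^*_H\to N^*$.
\end{proposition}

\begin{proof}
It is induced by a natural chain map which commutes with restriction to $A$, so it commutes with
connecting maps. Since $\pi\circ\mu=\pi\circ\pr_1$, we have
$\mu^*(e^{-\beta}\pi^*\omega)=e^{w}\wedge\pr_1^*(e^{-\beta}\pi^*\omega)$. By \eqref{key}, the class
$\Psi[\omega]$ satisfies \eqref{inv}.
\end{proof}

\subsection{The map from twisted K-theory}

Let $x\in K^*_\lambda(X,A)$, and let $f=(f_X,f_E):(T,T')\to(P_X,P_A)$ be a map from a finite CW
pair. The trivialisation $f_E^*\theta$ of $(\lambda f_X)^*\cA$ turns $f_X^*x$ into an untwisted
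class $x_f\in K^*(T,T')$, and $x_{f\circ h}=h^*x_f$. By Lemma \ref{test} there is a unique class
$\Phi(x)\in H^*(P_X,P_A)$ such that
\[
f^*\Phi(x)=\ch(x_f)\qquad\text{for all }f.
\]
This is the class written $\ch(\pi^*x)$ in the Introduction.

\begin{proposition}\label{Phi}
$\Phi$ extends linearly to a map of theories $K^*_\lambda\otimes\RR\to N^*$.
\end{proposition}

\begin{proof}
By Lemma \ref{test}, identities may be checked after pulling back to finite pairs. So $\Phi$ is
additive, natural and of degree $\mathbf0$, because $\ch$ is. For $x\in K^*_\lambda(A)$, naturality
of the connecting map in operator K-theory gives $(\partial x)_f=\partial(x_{f|T'})$. Hence
$f^*\Phi(\partial x)=\delta\ch(x_{f|T'})=f^*\delta\Phi(x)$, where $\delta$ is the connecting map in
cohomology.

It remains to prove \eqref{inv} for $\Phi(x)$. A map $(T,T')\to(P_X,P_A)\times Z$ consists of a map
$f$ as above and a map $z:T\to Z$. The maps $f$ and $\mu\circ(f,z)$ have the same component in $X$.
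Their trivialisations differ by $g\circ(f_E,z)$, which is homotopic to $g_0\circ z$. So
$x_{\mu\circ(f,z)}=x_f\cdot z^*V$ by (K2), and \eqref{key} gives
\[
(f,z)^*\mu^*\Phi(x)=\ch(x_f)\cup z^*(1+u)=(f,z)^*\big(\Phi(x)\times(1+u)\big).\qedhere
\]
\end{proof}

\section{The Chern character and the spectral sequences}

We now compare the two twisted theories through $N^*$, and then show that the resulting character
does not depend on our method of construction.

\subsection{The real isomorphism}

Let $X^p$ be the $p$-skeleton of $X$. The six-term sequences of the pairs $(X^p,X^{p-1})$ form an
exact couple in each twisted theory. As in \cite{MMS}, we denote the resulting spectral sequences
by $\{E_r(K)\}$ and $\{E_r(H)\}$. The first is the higher twisted Atiyah--Hirzebruch spectral
sequence.

\begin{theorem}\label{main}
For every finite CW pair $(X,A)$ with a map $\lambda:X\to S^{2k+1}$, there is a homomorphism of
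$\ZZ_2$-graded groups
\[
\Ch_H:K^*_\lambda(X,A)\to H^*_H(X,A)
\]
with the following properties.
\begin{enumerate}
\item It is natural and commutes with connecting maps. It equals $\ch$ when $\lambda$ is constant
with value $s_0$.
\item It induces an isomorphism $K^*_\lambda(X,A)\otimes\RR\cong H^*_H(X,A)$.
\item It induces an isomorphism of spectral sequences $\{E_r(K)\otimes\RR\}\cong\{E_r(H)\}$,
$r\geq1$, and of the skeletal filtrations of their limits.
\end{enumerate}
\end{theorem}

\begin{proof}
On the point $s_0$, both $K^*_\lambda\otimes\RR$ and $H^*_H$ are one-dimensional, spanned by the
even class $1$. The classes $\Phi(1)$ and $\Psi(1)$ take the value $1$ on $[\gamma_0]$. By
Proposition \ref{N}, the maps of theories
\[
K^*_\lambda(X,A)\otimes\RR\xrightarrow{\ \Phi\ }N^*(X,A)\xleftarrow{\ \Psi\ }H^*_H(X,A)
\]
of Propositions \ref{Phi} and \ref{Psi} are isomorphisms on $s_0$. By Lemma \ref{compare}, they are
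isomorphisms on every pair. Define
\[
\Ch_H=\Psi^{-1}\circ\Phi.
\]
Over the reals this is an isomorphism of theories, which gives (2) and the first part of (1). If
$\lambda$ is constant at $s_0$, then $H=0$. Pulling back $\Psi(\Ch_Hx)=\Phi(x)$ along the section
$(\id,\gamma_0):X\to P_X$ gives $\Ch_Hx=\ch x$.

Applied to the skeleta, the isomorphism of theories gives an isomorphism of exact couples. It also
matches the kernels of the restrictions to $X^{p-1}$, which define the filtrations. Tensoring with
$\RR$ is exact, and so commutes with passing to derived couples. This proves (3).
\end{proof}

For a compact manifold and smooth $\lambda$, Remark \ref{smooth} identifies the target with the
twisted cohomology of ordinary smooth forms.

\subsection{Uniqueness}

\begin{proposition}\label{unique}
Fix $\mathbf i\in\ZZ_2$. Let $\Ch':K^{\mathbf i}_\lambda(X,A)\to H^{\mathbf i}_H(X,A)$ be a natural
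family of maps which equals $\ch$ when $\lambda$ is constant at $s_0$. Then $\Ch'=\Ch_H$.
\end{proposition}

\begin{proof}
As $\Psi$ is injective, it is enough to prove that $\Psi\circ\Ch'=\Phi$. By Lemma \ref{test} and
naturality, this reduces to the following claim. If $(T,T')$ is a pair over $S$ and $\ell:T\to E$
lifts its map to $S$, then for every twisted class $x$ on $(T,T')$ we have
\[
e^{-\ell^*\beta}\,\Ch'(x)=\ch\big((\ell^*\theta)_*x\big)\quad\text{in }H^*(T,T').
\]
When $\ell$ is constant at $\gamma_0$, this is the hypothesis. In general, choose a homotopy
$T\times[0,1]\to E$ from the constant map $\gamma_0$ to $\ell$, and use it to regard
$(T,T')\times[0,1]$ as a pair over $S$ with a lift. The twist on this cylinder is trivialised by
$\theta$, so $x$ extends over it. For the extended class, the two sides are ordinary cohomology
classes on the cylinder. They agree at one end, and hence at the other.
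\end{proof}

In particular, $\Ch_H$ does not depend on $\theta$ or $\beta$. Consider also a character defined,
as in \cite{AS,MMS}, by pulling back a twisted cocycle on a classifying bundle whose restriction to
the fibre is the universal ordinary Chern character. It satisfies the hypotheses of Proposition
\ref{unique}, and so is the map of Theorem \ref{main}.

The normalisation of $\eta$ is forced as well. The proof that $\Psi\circ\Ch'=\Phi$ remains valid if
$\eta$ and $\beta$ are multiplied by a real number $\kappa$. On the point $s_0$, the class $\Psi(1)$
then takes the value $\kappa$ on $t[\gamma_0]$, while $\Phi(1)$ takes the value $1$. So a natural
character extending $\ch$ exists only for $\kappa=1$.

\begin{remark}
The proof depends on the real Pontryagin ring of $L$ being polynomial on one generator. It does not
cover arbitrary twists $X\to B\Aut(\cO)$, for which that ring has infinitely many generators. Nor
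does it address the problem, raised at the end of \cite{MMS}, of comparing the filtration by
skeleta with the filtration by degree of forms.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} M.~F. Atiyah and F. Hirzebruch, \emph{Vector bundles and homogeneous spaces}, Proc.
Sympos. Pure Math. \textbf{3} (1961), 7--38.

\bibitem{AS} M.~F. Atiyah and G. Segal, \emph{Twisted K-theory and cohomology}, Nankai Tracts Math.
\textbf{11} (2006), 5--43; arXiv:math/0510674.

\bibitem{BS} R. Bott and H. Samelson, \emph{On the Pontryagin product in spaces of paths}, Comment.
Math. Helv. \textbf{27} (1953), 320--337.

\bibitem{BCMMS} P. Bouwknegt, A.~L. Carey, V. Mathai, M.~K. Murray and D. Stevenson, \emph{Twisted
K-theory and K-theory of bundle gerbes}, Comm. Math. Phys. \textbf{228} (2002), 17--45.

\bibitem{BEM} P. Bouwknegt, J. Evslin and V. Mathai, \emph{Spherical T-duality}, Comm. Math. Phys.
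\textbf{337} (2015), 909--954.

\bibitem{BN} U. Bunke and T. Nikolaus, \emph{Twisted differential cohomology}, Algebr. Geom. Topol.
\textbf{19} (2019), 1631--1710; arXiv:1406.3231.

\bibitem{BSS} U. Bunke, T. Schick and M. Spitzweck, \emph{Periodic twisted cohomology and
T-duality}, Ast\'erisque \textbf{337} (2011).

\bibitem{Cuntz} J. Cuntz, \emph{K-theory for certain $C^*$-algebras}, Ann. of Math. \textbf{113}
(1981), 181--197.

\bibitem{DP} M. Dadarlat and U. Pennig, \emph{A Dixmier--Douady theory for strongly self-absorbing
$C^*$-algebras}, J. Reine Angew. Math. \textbf{718} (2016), 153--181; arXiv:1302.4468.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate
Texts in Mathematics \textbf{205}, Springer, 2001.

\bibitem{FSS} D. Fiorenza, H. Sati and U. Schreiber, \emph{The character map in (twisted
differential) non-abelian cohomology}, arXiv:2009.11909.

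\bibitem{Kh} M. Khorami, \emph{A universal coefficient theorem for twisted K-theory}, J. Topol.
\textbf{4} (2011), 535--542; arXiv:1001.4790.

\bibitem{MMS} L. Macdonald, V. Mathai and H. Saratchandran, \emph{On the Chern character in higher
twisted K-theory and spherical T-duality}, arXiv:2007.02507.

\bibitem{MS} V. Mathai and D. Stevenson, \emph{Chern character in twisted K-theory: equivariant and
holomorphic cases}, Comm. Math. Phys. \textbf{236} (2003), 161--186.

\bibitem{Pennig} U. Pennig, \emph{A non-commutative model for higher twisted K-theory}, J. Topol.
\textbf{9} (2016), 27--50.

\bibitem{Sullivan} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst.
Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
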